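\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\groth}{{\mathfrak G}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\umu}{{\underline\mu}}
\newcommand{\tmu}{\widetilde{\mu}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Quiver coefficients and Schubert structure constants]
{Quiver coefficients and Schubert structure constants: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The quiver formula of Buch and Fulton~\cite{BF}, in the $K$-theoretic
form due to Buch~\cite{Bu}, computes the class of the locus where a
sequence of vector bundle maps satisfies given rank conditions.  The
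integers in this formula are the {\em quiver coefficients}.  Their
signs were determined in~\cite{KMS,Bu2,Mi}.

Buch, Sottile, and Yong~\cite{BSY} showed that a quiver coefficient
equals one of the {\em decomposition coefficients} of Grothendieck
polynomials studied in~\cite{BKTY}, and also a {\em Schubert structure
constant} of a flag variety.  Their proof combines two substantial
results.  The first equality comes from the ratio formula of Knutson,
Miller, and Shimozono~\cite{KMS}, followed by Buch's combinatorial
analysis of that formula~\cite{Bu2}.  The second comes from the
substitution theorem of Lenart, Robinson, and Sottile~\cite{LRS}, which
rests on the geometry of the pattern map~\cite{BS}.  That geometry was
later extended by Adeyemo and Sottile~\cite{AS}, and Samuel~\cite{Sa}
has related decompositions of Schubert polynomials to a different
family of structure constants.

We prove the theorem of~\cite{BSY}, in $K$-theory, without either
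result.  For the first equality we observe that the Schubert variety of
the Zelevinsky permutation is itself a quiver locus inside a smooth
variety of flags.  One application of the quiver formula then gives the
required expansion of its Grothendieck polynomial.  For the second we
write the structure constant as the coefficient of a single monomial in
a product involving a determinant.  Only the diagonal blocks of the
determinant contribute, and they yield the decomposition coefficient.
Apart from the quiver formula, which defines the coefficients, we use
only basic facts about Grothendieck polynomials and Schubert varieties.
These are stated before the theorem.

Both arguments have antecedents.  The first is a global form of
Zelevinsky's identification of quiver loci with open subsets of
Schubert varieties~\cite{Ze,LM}, and its quotient bundles are of the
kind found on framed quiver moduli~\cite{Re}.  The quiver formula was
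applied to Schubert loci in~\cite{BF,Bu,BKTY}, using a different and
longer sequence of bundles.  For symmetric polynomials, our way of
extracting coefficients amounts to the Jacobi--Trudi formula for dual
Grothendieck polynomials~\cite{LN}.  We need it for arbitrary
polynomials; related determinant and residue formulas appear
in~\cite{PS,RS}.

\section{The Main Result}

We work over the complex numbers, and a bound on the rank of a bundle
map always stands for the subscheme defined by the corresponding
minors.  A set of {\em rank conditions}
$r=\{r_{ij}\}_{0\le i\le j\le n}$ lists the ranks of the maps
$V_i\to V_j$ in some sequence of linear maps $V_0\to\dots\to V_n$.  Put
$r_i=r_{ii}$ and
$e(r)=\sum_{i<j}(r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij})$.  Given bundles
$E_0\to\dots\to E_n$ of ranks $r_0,\dots,r_n$ on a smooth variety $X$,
define $\Omega_r\subset X$ by $\rank(E_i\to E_j)\le r_{ij}$ for $i<j$.
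When $\Omega_r$ has codimension $e(r)$, the quiver formula
\cite[\S4]{Bu} is the finite expansion
\begin{equation}\label{E:quiver}
  [\calO_{\Omega_r}]\ =\ \sum_{\umu} c_{\umu}(r)\,
  \prod_{i=1}^n G_{\mu_i}(E_{i-1}^\vee-E_i^\vee)\qquad\text{in } K(X),
\end{equation}
indexed by sequences of partitions $\umu=(\mu_1,\dots,\mu_n)$.  The
quiver coefficients $c_\umu(r)$ are characterized by~\eqref{E:quiver}
together with the rule $c_\umu(r+m)=c_\umu(r)$, where $r+m=\{r_{ij}+m\}$
and $m\ge0$.  As in~\cite{BSY}, our partitions are conjugate to those
of~\cite{Bu}.  The stable Grothendieck class $G_\lambda(\alpha)$ depends
only on $\alpha\in K(X)$.  If $\alpha$ is a sum
$L_1^\vee+\dots+L_k^\vee$ of line bundles minus a trivial bundle, then
$G_\lambda(\alpha)$ is the polynomial $G_\lambda(x_1,\dots,x_k)$ defined
below, evaluated at $x_a=1-[L_a]$; it is zero if $\lambda$ has more
than $k$ rows \cite[\S2]{Bu}.

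The Grothendieck polynomials $\groth_w$, $w\in\calS_\infty$, are a basis
of $\Z[x_1,x_2,\dots]$~\cite{LS}.  We write $\langle f\rangle_u$ for the
coefficient of $\groth_u$ in $f$, so that the Schubert structure
constants are $C^u_{v,w}=\langle\groth_v\groth_w\rangle_u$.  We have
$\groth_{\id}=1$, and no other $\groth_w$ has a constant term.  Let
$s_i=(i,i+1)$.  Subtracting the identity from the isobaric divided
difference gives the operator
$D_if=(1-x_i)(f-s_if)/(x_i-x_{i+1})$, and the recursion defining the
$\groth_w$ becomes
\begin{equation}\label{E:rec}
  D_i\groth_w\ =\
  \begin{cases}
    \groth_{ws_i}-\groth_w&\text{if } w(i)>w(i+1),\\
    0&\text{otherwise.}
  \end{cases}
\end{equation}

Let $Y$ be the variety of full flags $U_1\subset U_2\subset\cdots$ in a
vector space $V$, and let $x_a$ act on $K(Y)$ as $1-[U_a/U_{a-1}]$.  The
monomials of degree at most $\dim V-a$ in each $x_a$ are a basis of
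$K(Y)$.  Fix a flag of subspaces $V^q\subset V$ of codimension $q$.  For
$v\in\calS_{\dim V}$, the Schubert variety $Y_v$ is the subscheme defined
by
\begin{equation}\label{E:schubert}
  \rank(U_p\to V/V^q)\ \le\ \#\{a\le p : v(a)\le q\}
  \qquad\text{for all } p,q,
\end{equation}
and it suffices to let $p$ run over the descents of $v$ and $q$ over
those of $v^{-1}$ \cite[\S3]{Fu}.  It has codimension $\ell(v)$, and
$[\calO_{Y_v}]=\groth_v$~\cite{LS,FL}.

If $\lambda$ has at most $k$ rows, let $w=w(\lambda,k)$ be the
permutation that takes the values $w(a)=a+\lambda_{k+1-a}$ for $a\le k$
and is increasing on the remaining positions.  For
$x=(x_1,\dots,x_k)$ put
\[
  G_\lambda(x)=\groth_w,\qquad
  M_\lambda(x)=\prod_{a=1}^k x_a^{w(a)-1},\qquad
  \Delta(x)=\prod_{1\le a<b\le k}\frac{x_b-x_a}{1-x_a}.
\]
Fractions are expanded as power series, and $[M]f$ denotes the
coefficient of the monomial $M$ in $f$.  The $G_\lambda(x)$ are a basis
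of the symmetric polynomials in $x$.  They satisfy the bialternant
formula (see~\cite{IN}, or Remark~\ref{R:bialt} for a proof)
\begin{equation}\label{E:bialt}
  G_\lambda(x)\,\Delta(x)\ =\
  \det\bigl(x_b^{w(a)-1}(1-x_b)^{b-a}\bigr)_{1\le a,b\le k}.
\end{equation}

Now fix rank conditions $r$.  For $0\le i\le n+1$ set
\[
  p_i=r_0+\dots+r_{i-1}\qquad\text{and}\qquad d_i=r_i+\dots+r_n,
\]
and let $N=d_0$ and $d=p_n$.  Divide $\{1,\dots,d\}$ into the blocks
$B_i=\{p_{i-1}+1,\dots,p_i\}$, $1\le i\le n$, and let
$x^{i-1}=(x_a)_{a\in B_i}$.  If the descents of $v$ lie among
$p_1,\dots,p_n$, then $\groth_v$ is a polynomial in $x_1,\dots,x_d$ that
is symmetric in each block.  Its decomposition coefficients
$b_{\underline\lambda}(v)$ are given by
\begin{equation}\label{E:decomp}
  \groth_v\ =\ \sum_{\underline\lambda} b_{\underline\lambda}(v)\,
  \prod_{i=1}^n G_{\lambda_i}(x^{i-1}),
\end{equation}
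where $\lambda_i$ has at most $r_{i-1}$ rows.

Extend $r$ by putting $r_{ij}=r_j+\dots+r_i$ for $j<i$.  The
{\em Zelevinsky permutation} $v=v(r)$ of~\cite{KMS} is the element of
$\calS_N$ whose descents lie among the $p_j$, whose inverse has its
descents among the $d_i$, and which satisfies
\begin{equation}\label{E:zel}
  \#\{a : p_j<a\le N,\ v(a)>d_{i+1}\}\ =\ r_{ij}
  \qquad\text{for } 0\le i,j\le n.
\end{equation}

If $\mu_i$ has at most $r_{i-1}$ rows, let $\tmu_i$ be obtained by adding
$d_{i+1}$ to each of its $r_{i-1}$ parts, zeros included.  Let $\rho$ be
the partition with $d$ parts whose $a$th row from the bottom has length
$h_i=d_1+\dots+d_{i-1}$ for $a\in B_i$.  If each $\mu_i$ has at most
$r_i$ columns, then $\tmu_i$ has at most $d_i$ columns.  Attaching
$\tmu_i$ to the right of the rows of $\rho$ numbered by $B_i$, for every
$i$, then produces a partition $\rho(\umu)$.

\begin{thm}[Buch, Sottile, and Yong~\cite{BSY}]\label{T:main}
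For rank conditions $r$ and partitions $\umu=(\mu_1,\dots,\mu_n)$ such
that $\mu_i$ has at most $r_{i-1}$ rows and $r_i$ columns,
\[
  c_{\umu}(r)\ =\ b_{\widetilde{\umu}}(v(r))\ =\
  C^{\,w(\rho(\umu),d)}_{v(r),\,w(\rho,d)}\,.
\]
\end{thm}

\begin{proof}
Write $v=v(r)$.

\smallskip\noindent{\em Step 1: the first equality.}
Let $\dim V=N+m$, and put $T_j=U_{p_j}$ and $F_i=V^{d_{i+1}}$, so that
$\dim F_i=p_{i+1}+m$.  By~\eqref{E:schubert} and~\eqref{E:zel}, the
Schubert variety $Y_v$ is defined by
\begin{equation}\label{E:Yv}
  \rank(T_j\to V/F_i)\ \le\ p_j-p_{i+1}+r_{ij}
  \qquad\text{for } 0\le i,j\le n.
\end{equation}
For $j\le i$ the bound is zero.  These conditions define the subscheme
$Z\subset Y$ where $T_i\subset F_i$ for all $i$, that is,
$U_a\subset F_i$ whenever $a\in B_i$.  Impose the latter conditions for
$a=1,\dots,d$ in turn.  Each stage is a tower of projective bundles, as
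one sees by choosing $U_1,U_2,\dots$ successively.  Stage $a$ has
codimension $d_{i+1}$ in the previous stage, where it is the zero
scheme of $U_a/U_{a-1}\to V/F_i$.  Thus $Z$ is a smooth variety of
codimension $\sum_i r_{i-1}d_{i+1}$, and the Koszul resolutions give
\begin{equation}\label{E:Z}
  [\calO_Z]\ =\ \prod_{i=1}^n\prod_{a\in B_i}x_a^{d_{i+1}}.
\end{equation}

On $Z$ the quotients
\[
  E_i\ =\ F_i/T_i
\]
are bundles of ranks $r_i+m$, with natural maps $E_0\to\dots\to E_n$.  We
claim that their quiver locus $\Omega_{r+m}$ is $Y_v$.  For $i<j$ the
map in~\eqref{E:Yv} takes values in the subbundle $F_j/F_i$, and the
two maps
\[
  T_j\to F_j/F_i\qquad\text{and}\qquad E_i\to E_j
\]
have the same cokernel $F_j/(F_i+T_j)$.  Both~\eqref{E:Yv} and the
condition $\rank(E_i\to E_j)\le r_{ij}+m$ require the rank to fall
short of the rank of the target by at least $r_j-r_{ij}$.  They are
therefore given by the same Fitting ideal of this cokernel, which
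proves the claim as an equality of schemes.

To check the codimension we count inversions, as in \cite[\S3]{Bu2}.
Suppose that $p_{j-1}<a\le p_j$ and $d_{i+2}<v(b)\le d_{i+1}$.  By the
descent conditions on $v$ and $v^{-1}$, we have $a<b$ and $v(a)>v(b)$
exactly when $b>p_j$ and $v(a)>d_{i+1}$.  So~\eqref{E:zel} gives
\[
  \ell(v)\ =\ \sum_{i=0}^{n-1}\sum_{j=1}^n
  (r_{i,j-1}-r_{ij})(r_{i+1,j}-r_{ij})
  \ =\ e(r)+\sum_{j=1}^n r_{j-1}d_{j+1},
\]
because a term with $j\le i$ equals $r_{j-1}r_{i+1}$.  Hence $Y_v$ has
codimension $e(r)=e(r+m)$ in $Z$.

We may now apply~\eqref{E:quiver} on $Z$.  The class
$E_{i-1}^\vee-E_i^\vee$ is $(T_i/T_{i-1})^\vee$ minus a trivial bundle,
so $G_{\mu_i}(E_{i-1}^\vee-E_i^\vee)=G_{\mu_i}(x^{i-1})$.  Pushing
forward to $Y$ and using $c_\umu(r+m)=c_\umu(r)$, we obtain
\[
  \groth_v\ =\ [\calO_Z]\sum_\umu c_\umu(r)\prod_{i=1}^n G_{\mu_i}(x^{i-1})
  \ =\ \sum_\umu c_\umu(r)\prod_{i=1}^n G_{\tmu_i}(x^{i-1})
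  \qquad\text{in } K(Y).
\]
Here the sums run over all $\umu$ in which each $\mu_i$ has at most
$r_{i-1}$ rows, and the second equality follows from~\eqref{E:Z}
and~\eqref{E:bialt}.  The polynomials at the two ends do not depend on
$m$, and their monomials are linearly independent in $K(Y)$ for large
$m$.  They are therefore equal as polynomials, and
$c_\umu(r)=b_{\widetilde\umu}(v)$.

\smallskip\noindent{\em Step 2: extracting a coefficient.}
We show that for $x=(x_1,\dots,x_k)$ and every $f\in\Z[x]$, symmetric
or not,
\begin{equation}\label{E:coef}
  \langle f\rangle_{w(\lambda,k)}\ =\ [M_\lambda(x)]\ f\,\Delta(x).
\end{equation}
By~\eqref{E:rec}, $\langle f\rangle_u=\langle D_if\rangle_{us_i}$
whenever $u(i)>u(i+1)$.  Hence
$\langle f\rangle_u=(D_{i_1}\cdots D_{i_\ell}f)(0)$ for a reduced word
$u=s_{i_1}\cdots s_{i_\ell}$.  This depends only on the terms of $f$ of
degree at most $\ell$, so $\langle f\rangle_u$ makes sense for power
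series, and~\eqref{E:coef} holds for power series once it holds for
polynomials.  Moreover, $D_i$ commutes with multiplication by any
series fixed by $s_i$, so
\begin{equation}\label{E:sym}
  \langle Hf\rangle_u=H(0)\,\langle f\rangle_u
  \quad\text{if $u\in\calS_a$ and $H$ is symmetric in $x_1,\dots,x_a$.}
\end{equation}

We use induction on $k$, the case $k=0$ being trivial.  Let
$u=w(\lambda,k)$ and $a=u(k)-1\ge k-1$.  Moving the entry $u(k)$ to the
right past the $a-k+1$ smaller entries that follow it gives
\[
  u'\ =\ us_k\cdots s_a\ =\ w\bigl((\lambda_2,\dots,\lambda_k),k-1\bigr)
  \ \in\ \calS_a ,
\]
and $\langle f\rangle_u=\langle D_a\cdots D_kf\rangle_{u'}$.  By
comparing coefficients of powers of a parameter $t$, it is enough to
treat $f=g/(1-tx_k)$ with $g\in\Z[x_1,\dots,x_{k-1}]$.  Put
$y_i=(1-x_i)/(1-tx_i)$.  Since
$D_i(1-tx_i)^{-1}=t\,y_i\,(1-tx_{i+1})^{-1}$, we have
\[
  D_a\cdots D_kf\ =\ \frac{y_1\cdots y_a}{1-tx_{a+1}}\cdot f',
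  \qquad\text{where}\quad f'=\frac{t^{a-k+1}g}{y_1\cdots y_{k-1}}.
\]
Thus $\langle f\rangle_u=\langle f'\rangle_{u'}$ by~\eqref{E:sym}.  On
the other hand, $[z^a]\,P(z)/(1-tz)=t^aP(1/t)$ for a polynomial $P$ of
degree at most $a$, and so
\[
  f'\ =\ [x_k^a]\ f\prod_{i<k}\frac{x_k-x_i}{1-x_i}.
\]
The induction hypothesis applied to $f'$ now gives~\eqref{E:coef}.

\smallskip\noindent{\em Step 3: the second equality.}
Let $w=w(\rho,d)$ and $u=w(\rho(\umu),d)$.  By~\eqref{E:coef}
and~\eqref{E:bialt},
\[
  C^u_{v,w}\ =\ \Bigl[\,\prod_{b=1}^d x_b^{u(b)-1}\Bigr]\ \groth_v\cdot
  \det\bigl(x_b^{w(a)-1}(1-x_b)^{b-a}\bigr)_{1\le a,b\le d}.
\]
If $b\in B_i$ and $a$ lies in a later block, then
\[
  u(b)\ \le\ b+h_i+d_i\ <\ a+h_{i+1}\ \le\ w(a).
\]
The $(a,b)$ entry is then divisible by $x_b^{u(b)}$, so replacing it by
zero does not change the coefficient.  The matrix becomes block
triangular.  As $w(a)=a+h_i$ on $B_i$, the case $\lambda=\emptyset$
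of~\eqref{E:bialt} shows that the $i$th diagonal block has determinant
$\Delta(x^{i-1})\prod_{b\in B_i}x_b^{p_{i-1}+h_i}$.  By the definition of
$\rho(\umu)$, we also have
\[
  \prod_{b\in B_i}x_b^{u(b)-1}\ =\
  M_{\tmu_i}(x^{i-1})\prod_{b\in B_i}x_b^{p_{i-1}+h_i}.
\]
Cancelling the common monomial leaves
\begin{equation}\label{E:final}
  C^u_{v,w}\ =\ \Bigl[\,\prod_{i=1}^n M_{\tmu_i}(x^{i-1})\Bigr]\
  \groth_v\prod_{i=1}^n\Delta(x^{i-1}).
\end{equation}
Substitute~\eqref{E:decomp} for $\groth_v$.  In each block
$[M_\nu]\,G_\lambda\Delta=\delta_{\lambda\nu}$ by~\eqref{E:coef}, so the
right side of~\eqref{E:final} is $b_{\widetilde\umu}(v)$.
\end{proof}

\begin{ex}\label{EX:one}
Take $n=2$, $(r_0,r_1,r_2)=(1,2,1)$, $r_{01}=r_{12}=1$, and $r_{02}=0$.
Then $v(r)=2143$, the subspaces $F_0$ and $F_1$ have codimensions $3$ and
$1$, and $Z=\{U_1\subset F_1\}$ has class $x_1$.  The sequence of Step~1
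is
\[
  F_0\ \longrightarrow\ F_1/U_1\ \longrightarrow\ V/U_3,
\]
and $Y_{2143}$ is the divisor in $Z$ where the composite map is
singular.  Accordingly,
\begin{align*}
  \groth_{2143}\ &=\ x_1\bigl(1-(1-x_1)(1-x_2)(1-x_3)\bigr)\\
  &=\ x_1\bigl(G_1(x_1)+G_1(x_2,x_3)-G_1(x_1)\,G_1(x_2,x_3)\bigr).
\end{align*}
For $\umu=((1),(1))$ we have $\widetilde\umu=((2),(1))$, $\rho=(3,3,0)$,
and $\rho(\umu)=(4,3,2)$.  The theorem reads
$c_\umu(r)=b_{\widetilde\umu}(2143)=C^{3571246}_{2143,\,156234}=-1$.
\end{ex}

\begin{rem}\label{R:bialt}
Step~2 does not use the bialternant formula~\eqref{E:bialt}, and in fact
implies it.  Multiplying column $b$ by $(1-x_b)^{k-b}$ turns the
determinant in~\eqref{E:bialt} into an antisymmetric polynomial, so the
determinant equals $f\Delta$ for a symmetric polynomial $f$.  If
$u=w(\nu,k)$, then by~\eqref{E:coef} the coefficient of $G_\nu$ in $f$
is
\[
  \det\bigl([z^{u(b)-w(a)}]\,(1-z)^{b-a}\bigr)_{1\le a,b\le k}.
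\]
This matrix is unitriangular when $u=w$.  If $u(c)<w(c)$ for some
$c\le k$, the entries with $b\le c\le a$ vanish, since $u(b)-w(a)<0$.
If $u(c)>w(c)$, those with $a\le c\le b$ vanish, since
$u(b)-w(a)>b-a\ge0$.  In either case there is a rectangle of zeros whose
side lengths add up to $k+1$, so the determinant is zero.  Hence
$f=G_\lambda$.
\end{rem}

\section{An alternative formula for quiver coefficients}

The proof gives a fourth expression for the numbers in
Theorem~\ref{T:main}.  By~\eqref{E:final}, the $K$-theoretic quiver
coefficient $c_\umu(r)$ is the coefficient of
$\prod_i M_{\tmu_i}(x^{i-1})$ in the series
\[
  \groth_{v(r)}\ \prod_{i=1}^n\
  \prod_{\substack{a,b\in B_i\\ a<b}}\frac{x_b-x_a}{1-x_a}\,.
\]
In Example~\ref{EX:one} this is the coefficient of $x_1^2x_3^2$ in
$\groth_{2143}\cdot(x_3-x_2)/(1-x_2)$.  Setting $x_2=0$ leaves
$x_1x_3(x_1+x_3-x_1x_3)$, and we recover the value $-1$.

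\begin{rem}
Step~3 used the lengths $h_i$ only through the fact that $h_{i+1}-h_i$
is at least the number of columns of $\tmu_i$.  Any integers
$0=h_1\le\dots\le h_n$ with this property may be used to define $\rho$
and $\rho(\umu)$.  In Example~\ref{EX:one} the choice $h_2=2$ gives
$c_\umu(r)=C^{346125}_{2143,\,14523}$.
\end{rem}

\end{document}
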